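# Scalar radiation from circular orbits in D3 brane spacetimes: from the post-Newtonian regime to the light ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the scalar energy fluxes, at infinity and at the horizon, from a point charge on any timelike circular geodesic of the D3 brane spacetime. They are given by a WKB-type series whose relative error after $N\ge3$ terms is at most $14/(2^NN!)$, uniformly in the orbital radius and in the mode numbers. We prove that the horizon always receives less energy than infinity, and we determine how both fluxes and their difference diverge at the light ring. In the weak field we reach 6PN order at infinity and 5PN order at the horizon, extending and correcting the known expansions.

## I. Introduction

A stack of D3 branes generates a geometry that is flat at large distances and approaches $AdS_5\times S^5$ in its throat [1]. Its line element is

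$$
ds^2=H^{-1/2}(-dt^2+d\mathbf x^2)+H^{1/2}(dr^2+r^2d\Omega_5^2),\qquad H=1+\frac{L^4}{r^4}, \tag{1.1}
$$

with a horizon at $r=0$ and a light ring at $r=L$. The Couch–Torrence (CT) inversion $r\to L^2/r$ fixes the light ring and exchanges the horizon with infinity [2,3].

Source-free scalar waves on this background are well understood. Gubser and Hashimoto [4] expressed the absorption probabilities through Mathieu functions. The quasinormal modes have been studied by integrability [5] and by exact WKB methods [6].

The sourced problem was recently addressed by Bini, Di Russo and Fantini [7]. They adapted the Mano–Suzuki–Takasugi method [8] to a scalar charge in circular motion, keeping only the modes that are constant along the branes. They gave post-Newtonian (PN) series through relative order 5PN at infinity and 2PN at the horizon, and left the strong field open. A related PN analysis for the extremal Reissner–Nordström black hole appears in Ref. [9].

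For black holes, radiation near the light ring is described by the theory of geodesic synchrotron radiation [10,11], in which the two fluxes agree at leading order. For gravitational waves, the corrections to this equality and the divergence of the total flux were recently studied in Refs. [12,13].

Our goal is to determine the D3 brane fluxes on the whole range $r_c>L$, keeping all momenta along the branes. There are four results.

1. Both fluxes are given at every radius by a factorially convergent series with a universal error bound, Eqs. (5.4) and (5.5).
2. The horizon flux is strictly smaller than the flux at infinity, mode by mode, Eq. (4.3).
3. At the light ring, where $\Gamma=dt/d\tau$ diverges, the fluxes considered in Ref. [7] grow as $\Gamma^5$ and those of a point charge as $\Gamma^8$. The coefficients are given in Eqs. (6.6) and (6.7).
4. The PN series are obtained through 6PN at infinity and 5PN at the horizon, Eqs. (7.9) and (7.10). The series of Ref. [7] require correction from 3PN and 1PN onward, respectively, and we identify the missing terms.

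Secs. II and III set up the orbit and the mode sum, and Sec. IV uses the CT symmetry to compare the two fluxes. Sec. V constructs the solution at arbitrary radius. Secs. VI and VII treat the light ring and the weak field, and Sec. VIII concludes.

## II. Circular geodesics

We use the variables

$$
z=\ln\frac rL,\qquad x=\frac{L^4}{r_c^4}=e^{-4z_c},\qquad 0<x<1 ,
$$

so that $x=u^4$ in the notation of Ref. [7]. The circular geodesic at $r=r_c$ has tangent $\Gamma(\partial_t+\Omega\,\partial_\phi)$, where [7]

$$
L^2\Omega^2=\frac{x^{3/2}}{1+x}=\frac{x}{2\cosh2z_c},\qquad \Gamma^2=\frac{\sqrt{1+x}}{1-x}. \tag{2.1}
$$

One power of $x$ counts as one PN order. When $\Gamma$ carries an argument it denotes Euler's function.

## III. Scalar wave equation sourced by a point charge

Let the directions $\mathbf x$ form a torus of volume $\mathcal V$. A charge $q$ at $\mathbf x=0$, with transverse position $\mathbf y_c(t)$, generates a field obeying

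$$
\left[H(-\partial_t^2+\nabla_{\mathbf x}^2)+\nabla_{\mathbf y}^2\right]\Phi=-\frac{4\pi q}{\Gamma}\,\delta^3(\mathbf x)\,\delta^6(\mathbf y-\mathbf y_c).
$$

We expand in modes $e^{-i\omega t+i\mathbf k\cdot\mathbf x}\,Y_{\ell\vec m}\,r^{-2}\chi(z)$ with $\omega=m\Omega$, and set

$$
n=\ell+2,\qquad h^2=L^2(\omega^2-k^2),\qquad f(z)=n^2-2h^2\cosh2z .
$$

The radial function then solves a modified Mathieu equation with a source,

$$
\chi''-f\chi=-\frac{4\pi q\,Y^*_{\ell\vec m}}{\mathcal V\,\Gamma r_c^2}\,\delta(z-z_c). \tag{3.1}
$$

The harmonic on the right is evaluated at the position of the charge at $t=0$. Modes with $h^2\le0$ carry no energy and are dropped.

For $\omega>0$ the "up" solution is defined by

$$
U(z)\simeq e^{i\pi/4}(he^z)^{-1/2}\exp(ihe^z),\qquad \operatorname{Re}z\to+\infty ,
$$

which gives $\operatorname{Im}(\bar UU')=1$ on the real axis. The CT inversion is $z\to-z$. Hence the "in" solution is $U(-z)$, and the Wronskian is $W=2U(0)U'(0)$. The Green function of Eq. (3.1) is $U(z_>)U(-z_<)/W$, and each mode carries the outward power $\mathcal V\omega\operatorname{Im}(\bar\chi\chi')/4\pi$.

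The addition theorem on $S^5$, applied to two points of the orbit separated by an angle $\phi$, reads

$$
\sum_{\vec m}YY^*=\frac{n}{2\pi^3}C_\ell^{(2)}(\cos\phi)=\sum_m\frac{n(n^2-m^2)}{8\pi^3}e^{im\phi},
$$

with $m=-\ell,-\ell+2,\dots,\ell$. Adding the equal contributions of $\pm m$, the fluxes at infinity ($+$) and at the horizon ($-$) are

$$
F^\pm=\frac{q^2x^{7/4}}{\pi^2L^5}\,\frac{1-x}{1+x}\;\frac1{\mathcal V}\sum_{\mathbf k}\sum_{m,p\ge1}m\,n(n^2-m^2)\,g_\pm,\qquad g_\pm=\frac{|U(\mp z_c)|^2}{|W|^2}, \tag{3.2}
$$

where $n=m+2p$. For noncompact branes, $\mathcal V^{-1}\sum_{\mathbf k}$ becomes $\int d^3k/(2\pi)^3$.

Ref. [7] considers the $\mathbf k=0$ term per unit brane volume, which we call $F_0^\pm$. It follows from Eq. (3.2) on replacing $q^2\mathcal V^{-1}\sum_{\mathbf k}$ by $q_{\rm D3}^2=q^2/\mathcal V^2$.

Write $f_0=f(0)$ and $f_c=f(z_c)$. Eq. (2.1) gives $2h^2\cosh2z_c\le m^2x$, and

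$$
f_c=4p(m+p)+m^2(1-x)+2k^2L^2\cosh2z_c\ge8 . \tag{3.3}
$$

The charge therefore lies under the potential barrier of every radiating mode.

## IV. The Couch–Torrence symmetry and the horizon flux

As observed in Ref. [4], the function $Z(y)=U(y+i\pi/2)$ is real and decays as $y\to+\infty$. It satisfies $Z''=(n^2+2h^2\cosh2y)Z$. Thus $ZZ'$ increases to zero, and

$$
D\equiv-Z(0)Z'(0)>0 .
$$

On the imaginary axis $f$ is real, so

$$
\frac{d}{d\theta}\operatorname{Re}(\bar UU')\Big|_{z=i\theta}=\operatorname{Re}\left(-i|U'|^2+if|U|^2\right)=0 .
$$

Transporting this constant from $z=i\pi/2$ to $z=0$ gives

$$
\bar U(0)U'(0)=-D+i,\qquad |W|^2=4(1+D^2). \tag{4.1}
$$

The second identity is a form of the quantum Wronskian relation used in Ref. [5]. What we need in addition is the sign of $D$.

Let $\kappa=U'(0)/U(0)$, so that $\operatorname{Re}\kappa<0$ and $|U(0)|^2=\sqrt{1+D^2}/|\kappa|$. Let $\chi_e$ and $\chi_o$ be the even and odd solutions with $\chi_e(0)=\chi_o'(0)=1$, evaluated at $z_c$. Both are positive, because $f>0$ on $[0,z_c]$. Since $U(\mp z_c)=U(0)(\chi_e\mp\kappa\chi_o)$, we find

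$$
g_\pm=\frac{|\chi_e\mp\kappa\chi_o|^2}{4|\kappa|\sqrt{1+D^2}},\qquad g_+-g_-=\frac{D\,\chi_e\chi_o}{1+D^2}. \tag{4.2}
$$

Moreover $|\chi_e-\kappa\chi_o|\ge\chi_e$, and $\chi_o/\chi_e\le z_c$ because $(\chi_o/\chi_e)'=\chi_e^{-2}\le1$. Consequently

$$
0<g_+-g_-\le4|\kappa|z_c\,g_+ . \tag{4.3}
$$

In particular, $F^-<F^+$ and $F_0^-<F_0^+$ for every $r_c>L$.

## V. WKB-type solutions to the radial equation

### A. Integral equation

On the real axis, the WKB approximation fails at the turning point $z_t>z_c$, where $f(z_t)=0$. We avoid this point by starting from $+\infty+i\pi/2$ and using two complex paths.

- To reach $z_c$, move left to $z_c+i\pi/2$ and then down.
- To reach $0$ and $-z_c$, move left to $i\pi/2$, down to $0$, and then left along the real axis.

On both paths $\operatorname{Re}f>0$ and $\operatorname{Im}f\le0$. Define $\xi$ by $\xi'=\sqrt f$, with the principal root, and by $\xi+ihe^z\to0$ as $\operatorname{Re}z\to+\infty$. Then $\operatorname{Re}\xi$ never increases along either path.

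The function $f$ has no zeros for $\operatorname{Re}z\ge0$, $0<\operatorname{Im}z\le\pi/2$. Also, $\operatorname{Re}\xi=0$ on the real axis beyond $z_t$. For real $|z|\le z_t$ we therefore have $\operatorname{Re}\xi=-S(z)$, where

$$
S(z)=\int_z^{z_t}\sqrt{n^2-2h^2\cosh2z'}\;dz' \tag{5.1}
$$

is an incomplete elliptic integral. Since $\operatorname{Re}\xi$ is constant on the imaginary segment, $\xi(i\pi/2)=-S(0)$.

Following the Liouville–Green construction of Olver [14], write

$$
U=f^{-1/4}e^{-\xi}\rho,\qquad U'+\frac{f'}{4f}U=-f^{1/4}e^{-\xi}\tilde\rho,\qquad \varphi=\frac{f''}{4f^{3/2}}-\frac{5f'^2}{16f^{5/2}} .
$$

The radial equation becomes $\rho_{\xi\xi}-2\rho_\xi=f^{-1/2}\varphi\rho$, with $\rho\to1$ at infinity and $\tilde\rho=\rho-\rho_\xi$. Its solution is $\rho=\sum_{j\ge0}\rho_j$, $\tilde\rho=\sum_{j\ge0}\tilde\rho_j$, where $\rho_0=\tilde\rho_0=1$ and

$$
\begin{pmatrix}\rho_{j+1}\\ \tilde\rho_{j+1}\end{pmatrix}(z)=\frac12\int_z^{\infty+i\pi/2}\begin{pmatrix}1-e^{2\xi(z)-2\xi(z')}\\ 1+e^{2\xi(z)-2\xi(z')}\end{pmatrix}\varphi(z')\rho_j(z')\,dz' . \tag{5.2}
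$$

The exponentials have modulus at most one. By induction, $|\rho_j|$ and $|\tilde\rho_j|$ are at most $\mathcal E^j/j!$, where $\mathcal E(z)=\int|\varphi\,dz'|$ along the path to $z$.

The essential point, proved in Appendix A, is that for every radiating mode of every circular orbit

$$
\mathcal E(i\pi/2)\le\frac1n\le\frac13,\qquad \mathcal E(0),\ \mathcal E(\pm z_c)<\frac12 . \tag{5.3}
$$

### B. Energy fluxes at arbitrary radius

Since $f'(i\pi/2)=0$, we have $D=e^{2S(0)}\delta$ with $\delta=\rho(i\pi/2)\tilde\rho(i\pi/2)$. Using Eq. (4.1) and $S(z)+S(-z)=2S(0)$, we obtain the exact formula

$$
g_\pm=\frac{e^{-2S(\pm z_c)}}{4\sqrt{f_c}}\;\frac{|\rho(\mp z_c)|^2}{\delta^2+e^{-4S(0)}} . \tag{5.4}
$$

Let $F^\pm_{[N]}$ be the flux computed with the terms $j<N$ of each series. Take $N\ge3$ and put $\epsilon_N=2^{-N}/N!\le1/48$.

By Eq. (5.3), $|\rho(\mp z_c)|\ge2-e^{1/2}$ and the omitted tail is at most $e^{1/2}\epsilon_N$. The relative error of $\rho(\mp z_c)$ is thus below $4.7\epsilon_N$. The same argument with $\mathcal E\le1/3$ bounds the relative error of each factor of $\delta$ by $0.69\epsilon_N$.

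Each $g_\pm$ therefore changes by a factor between $(1-4.7\epsilon_N)^2(1+0.69\epsilon_N)^{-4}$ and $(1+4.7\epsilon_N)^2(1-0.69\epsilon_N)^{-4}$. All terms of Eq. (3.2) are positive, so

$$
\left|\frac{F^\pm_{[N]}}{F^\pm}-1\right|\le\frac{14}{2^NN!}\qquad\text{for all } r_c>L . \tag{5.5}
$$

The same bound holds for $F_0^\pm$. For $N=10$ it is below $4\times10^{-9}$, however close the orbit is to the light ring.

The mode sum is controlled as well. Eqs. (5.3) and (5.4) give $g_\pm\le6f_c^{-1/2}e^{-2S(\pm z_c)}$. The estimates of $S$ in Appendix A then yield

$$
g_\pm\le\frac{6}{\sqrt{f_c}}e^{-f_c/(3n)},\qquad g_+\le3(e^2x)^n,\qquad g_-\le3(11x^2)^n . \tag{5.6}
$$

Since $f_c\ge n^2(1-x)$, the first bound shows that Eq. (3.2) converges exponentially in $n$ at every radius. Finally, $\kappa=-\sqrt{f_0}\,\tilde\rho(0)/\rho(0)$ gives

$$
|\kappa|\le5\sqrt{f_0}. \tag{5.7}
$$

## VI. Energy fluxes near the light ring

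As $z_c\to0$ one has $\Gamma^2\simeq1/(2\sqrt2\,z_c)$, where $\simeq$ means that the ratio tends to one. We introduce

$$
t=mz_c,\qquad s=\frac{k^2L^2}{2m},\qquad a=\frac{f_0}{4h},
$$

and first keep $p$, $t>0$ and $s$ fixed. Eq. (2.1) then gives $h\simeq m/\sqrt2$ and $a\to\sqrt2\,(p+t+s)$.

### A. Limit of a single mode

On the imaginary axis put $z=i\eta/(2\sqrt h)$. Then

$$
\frac f{4h}=a+h\sin^2\frac{\eta}{2\sqrt h}\ \longrightarrow\ a+\frac{\eta^2}4 .
$$

Eq. (A3) and $\sin\theta\ge2\theta/\pi$ give $|\varphi\,dz|\le\frac3{16}(a+\eta^2/\pi^2)^{-3/2}d\eta$. This bound is integrable and independent of $h$. The horizontal part of the path contributes at most $1/n\to0$ to $\mathcal E$.

By dominated convergence, $\rho(0)$ and $\tilde\rho(0)$ tend to the sums of the corresponding series for Weber's equation, $\chi_{\eta\eta}=-(a+\eta^2/4)\chi$. The solution selected in this way behaves as $\eta^{-1/2-ia}e^{-i\eta^2/4}$ at large $\eta$. It is therefore proportional to the parabolic cylinder function $D_{-1/2-ia}(e^{i\pi/4}\eta)$, as in the black hole case [11].

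Its values at the origin [15, §12.2], together with $\delta\to1$ and $2S(0)\to\pi a$, give

$$
|\kappa|\simeq2\sqrt{2h}\,\left|\frac{\Gamma(\frac34+\frac{ia}2)}{\Gamma(\frac14+\frac{ia}2)}\right|,\qquad D\to e^{\pi a}. \tag{6.1}
$$

Since $f_0z_c^2\to0$, we also have $\chi_e\to1$, $\chi_o\simeq z_c$ and $\kappa\chi_o\to0$. We insert these limits in Eq. (4.2) and use $|\Gamma(\frac14+\frac{ia}2)\Gamma(\frac34+\frac{ia}2)|^2=2\pi^2/\cosh\pi a$. The result is

$$
g_\pm\simeq\frac{G(a)}{2^{17/4}\pi\sqrt m},\qquad g_+-g_-\simeq\frac{z_c}{2\cosh\pi a},\qquad G(a)=e^{-\pi a/2}\left|\Gamma\!\left(\tfrac14+\tfrac{ia}2\right)\right|^2 . \tag{6.2}
$$

The argument applies to any sequence of modes for which $(t,s)$ converges with $t>0$. The limits are therefore uniform on compact sets with $t>0$.

### B. Sum over modes

To exchange the limit with the sum we use

$$
\frac{f_c}{n}\ge p+\frac13\left[m(1-x)+\frac{k^2L^2}{m}\right]. \tag{6.3}
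$$

Indeed, the first term of Eq. (3.3) is at least $2pn$. If $m\ge2p$, then $n\le2m$ and the other two terms supply the bracket. If $m<2p$, the bracket is less than $3p$, because $k^2L^2<m^2/2$ for radiating modes.

We now combine Eqs. (4.3), (5.6), (5.7) and (6.3), and use $f_0\le12f_c/11$ from Eq. (A2). For small $z_c$, with an absolute constant $C$,

$$
\begin{aligned}
mn(n^2-m^2)\,g_\pm&\le Cp^2m^{5/2}e^{-(p+t+s)/9},\\
mn(n^2-m^2)(g_+-g_-)&\le Cp^3m^3z_c\,e^{-(p+t+s)/9}.
\end{aligned} \tag{6.4}
$$

On any fixed torus, $\sum_{\mathbf k}e^{-cs}=O(m^{3/2})$ for each $c>0$. The modes outside a large compact set of $(p,t,s)$ thus contribute a uniformly small fraction of the leading term. Inside that set the sums are Riemann sums, with

$$
\sum_m\to\int\frac{dt}{z_c},\qquad \frac1{\mathcal V}\sum_{\mathbf k}\to\frac{(2m)^{3/2}}{4\pi^2L^3}\int\sqrt s\,ds .
$$

In Eq. (3.2) we have $x^{7/4}(1-x)/(1+x)\simeq2z_c$ and $mn(n^2-m^2)\simeq4pm^3$. The results involve the convergent expressions

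$$
I_\alpha=\sum_{p\ge1}p\int_0^\infty t^\alpha\,G\big(\sqrt2(p+t)\big)\,dt,\qquad T_\alpha=\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^\alpha\sinh^2\frac{(2j+1)\pi}{\sqrt2}} . \tag{6.5}
$$

Here $T_\alpha$ arises from expanding $1/\cosh\pi a$ in exponentials and using $\sum_pp\,e^{-cp}=1/(4\sinh^2\frac c2)$.

For the $\mathbf k=0$ sector we find

$$
F_0^\pm\simeq\frac{2^{5/2}I_{5/2}}{\pi^3}\,\frac{q_{\rm D3}^2}{L^5}\,\Gamma^5,\qquad F_0^+-F_0^-\simeq\frac{24\,T_4}{\pi^6}\,\frac{q_{\rm D3}^2}{L^5}\,\Gamma^4 . \tag{6.6}
$$

For the point charge, the momentum sum inserts $2^{7/4}\Gamma^3t^{3/2}\sqrt s\,ds/(\pi^2L^3)$ under the integral. With $\int_0^1v^4\sqrt{1-v}\,dv=256/3465$ and $\Gamma(\frac{11}2)\Gamma(\frac32)=945\pi/64$, this gives

$$
F^\pm\simeq\frac{2^{49/4}I_{11/2}}{3465\,\pi^5}\,\frac{q^2}{L^8}\,\Gamma^8,\qquad F^+-F^-\simeq\frac{945\,T_7}{2^{15/4}\pi^{10}}\,\frac{q^2}{L^8}\,\Gamma^7 . \tag{6.7}
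$$

Eq. (6.7) does not depend on the torus, and it holds for noncompact branes too. Near the light ring the $\mathbf k=0$ sector thus carries a vanishing share of the power of a point charge. In both cases the absorbed fraction tends to $1/2$ from below, with a deficit proportional to $1/\Gamma$.

## VII. PN-type solutions and fluxes

### A. Recursion relation

We now take $\mathbf k=0$ and define

$$
A=\frac{h^2e^{2z}}4,\quad B=\frac{h^2e^{-2z}}4,\quad \lambda=AB,\quad \mathcal L_A=\ln A+2\gamma,\quad \mathcal L_B=\ln B+2\gamma ,
$$

where $\gamma$ is Euler's constant. On the orbit, $A=m^2x/[4(1+x)]$ and $B=xA$.

In the variable $X=he^z$, the radial equation is Bessel's equation perturbed by $h^4/X^2$. Iterating in this term gives a convergent Volterra series for $U$. Its terms are analytic in $n$, and for integer $n$ they have expansions in $X^2$ and $\ln X$. Hence

$$
\frac{|U(z)|^2}{|W|^2}=\frac{\pi B^n}{2\,n!^2}\,\mathcal K_n(A,B),\qquad \mathcal K_n=\sum_{i,j\ge0}K_{ij}A^iB^j, \tag{7.1}
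$$

where the $K_{ij}$ are polynomials in $\mathcal L_A$ and $\mathcal L_B$. By the CT symmetry, $g_-$ is Eq. (7.1) on the orbit, and $g_+$ follows from exchanging $A$ and $B$ everywhere.

A product $P$ of two solutions obeys the classical equation $P'''=4fP'+2f'P$. Applied to Eq. (7.1), this gives

$$
\begin{gathered}
E(E^2-n^2)K_{ij}+2(2E-1)K_{i-1,j}+2(2E+1)K_{i,j-1}=0,\\
E=i-j-n+\partial_{\mathcal L_A}-\partial_{\mathcal L_B}.
\end{gathered} \tag{7.2}
$$

The recursion fixes $K_{ij}$ unless $i-j$ equals $0$, $n$ or $2n$. At the orders considered, the data it leaves open are $K_{00}$ and $K_{11}$, together with $K_{22}$ and $K_{30}$ for $n=3$.

### B. Integration constants

Let $n$ be non-integer for the moment. The Floquet solution with exponent $\nu$ has the Bessel product expansion (see Ref. [4] and [15, §28.24])

$$
M_\nu(z)=\sum_{j=-\infty}^\infty(-1)^jc_jJ_j(2\sqrt B)J_{\nu+j}(2\sqrt A)=\frac{A^{\nu/2}\,\mathcal N}{\Gamma(1+\nu)}\sum_{j=-\infty}^\infty c_je^{2jz}. \tag{7.3}
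$$

Here $c_{\pm j}=(-\sqrt\lambda)^ju_j(\pm\nu)$ for $j\ge0$, with $u_0=1$ and

$$
\tfrac14\left[(\nu+2j)^2-n^2\right]u_j=u_{j-1}+\lambda u_{j+1}\quad(j\ge1),\qquad \tfrac14(\nu^2-n^2)=\lambda\left[u_1(\nu)+u_1(-\nu)\right].
$$

Comparing the coefficients of $e^{\nu z}$ in Eq. (7.3) gives

$$
\mathcal N=\sum_{i,j\ge0}\frac{\lambda^{i+j}u_j(\nu)}{i!^2\,(i+j)!\,(\nu+1)_{i+j}}+\sum_{i\ge0,\,j\ge1}\frac{\lambda^{i+j}u_j(-\nu)}{i!\,(i+j)!^2\,(\nu+1)_i}.
$$

Up to a phase, $U=\sqrt{\pi/2}\,(M_{-\nu}-e^{-i\pi\nu}M_\nu)/\sin\pi\nu$ [4]. The second term is of relative order $A^n$, so it does not affect the coefficients with $i<n$. These coefficients are also regular at integer $n$, because $U$ is regular and poles can cancel only between terms with $i\ge n$.

We may therefore drop the second term. Using $M_{-\nu}(z)\propto M_\nu(-z)$ and the Wronskian $2\sin\pi\nu/\pi$ of $M_{\mp\nu}$, Eq. (7.1) then reduces to $\frac\pi2M_\nu(-z)^2$. For $i<n$, its diagonal coefficients are generated by

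$$
\sum_iK_{ii}\lambda^i=\frac{n!^2B^{\nu-n}\mathcal N^2}{\Gamma(1+\nu)^2}\,\mathcal C,\qquad \mathcal C=\sum_jc_jc_{-j}. \tag{7.4}
$$

To first order,

$$
\nu=n-\frac{4\lambda}{n(n^2-1)},\qquad \mathcal N=1-\frac{(n+3)\lambda}{(n+1)^2(n-1)},\qquad \mathcal C=1-\frac{2\lambda}{n^2-1}.
$$

Hence $K_{00}=1$ and, with $H_n$ the harmonic number,

$$
K_{11}=-\frac4{n^2-1}\left[\frac{\mathcal L_B-2H_n}{n}+\frac{n+2}{n+1}\right]. \tag{7.5}
$$

At second order we expand in $\lambda$ first and then let $n\to3$. To the accuracy needed, $u_1(\nu)=\frac14+\frac{31\lambda}{960}$, $u_1(-\nu)=-\frac12-\frac{5\lambda}{48}$, $u_2(\nu)=\frac1{40}$ and $u_2(-\nu)=\frac14$. These give

$$
\nu=3-\frac\lambda6-\frac{227\lambda^2}{4320},\qquad \mathcal N=1-\frac{3\lambda}{16}-\frac{743\lambda^2}{19200},\qquad \mathcal C=1-\frac\lambda4-\frac{23\lambda^2}{320},
$$

and therefore

$$
K_{22}=\frac{7723}{518400}-\frac{\pi^2}{216}-\frac{217}{4320}\mathcal L_B+\frac1{72}\mathcal L_B^2\qquad(n=3). \tag{7.6}
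$$

As a check, the same data determine the absorption probability

$$
\frac4{|W|^2}=\frac{4\pi^2\lambda^\nu\mathcal N^4}{\Gamma(1+\nu)^4}\Big[\sum_j(\nu+2j)c_j^2\Big]^2
$$

through relative order $\lambda^2$. For $\ell=1$ this reproduces the five corresponding entries in Table 1 of Ref. [4].

Finally, at $B=0$ the function $U$ is a Hankel function, and $\mathcal K_n(A,0)=\pi^2A^n|H_n^{(1)}(2\sqrt A)|^2/(n-1)!^2$. Its expansion gives

$$
K_{30}=\frac59-\frac16\mathcal L_A\qquad(n=3). \tag{7.7}
$$

The remaining coefficients follow from Eq. (7.2) and are listed in Appendix B.

### C. Energy fluxes

With $F_N=q_{\rm D3}^2\,x^{19/4}/(192\pi L^5)$, Eq. (3.2) becomes

$$
\frac{F_0^+}{F_N}=\frac{96(1-x)}{x^3(1+x)}\sum_{n,m}\frac{mn(n^2-m^2)}{n!^2}\,A^n\mathcal K_n(B,A), \tag{7.8}
$$

and $F_0^-$ is obtained by exchanging $A$ and $B$. By Eq. (5.6), the multipoles $n\ge10$ at infinity and $n\ge6$ at the horizon contribute only to the remainders below.

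Setting $\Lambda=\ln(e^{2\gamma}x/4)$, we find

$$
\begin{aligned}
\frac{F_0^+}{F_N}={}&1+\frac{87}8x+\frac{1559}{320}x^2-\left(\frac{10627}{1280}+\frac\Lambda{96}\right)x^3\\
&+\left(\frac{459673847}{12902400}-\frac{3811}{3840}\Lambda-\frac{32}{15}\ln2\right)x^4\\
&+\left(\frac{449849287}{29491200}-\frac{8837}{1280}\Lambda+\frac{448}{25}\ln2-\frac{1594323}{51200}\ln3\right)x^5\\
&+\left(\frac{99014213233}{3538944000}-\frac{\pi^2}{55296}-\frac{1409293}{5529600}\Lambda+\frac{\Lambda^2}{18432}-\frac{\ln x}{384}\right.\\
&\qquad\left.-\frac{2493712}{4725}\ln2+\frac{62178597}{204800}\ln3\right)x^6+O(x^7\ln^2x),
\end{aligned} \tag{7.9}
$$

and

$$
\begin{aligned}
\frac{F_0^-}{x^3F_N}={}&1-\frac{19}4x+\frac{1819}{64}x^2-\left(\frac{42203}{384}+\frac5{384}\Lambda+\frac{\ln x}{96}\right)x^3\\
&+\left(\frac{138929453}{368640}+\frac{559}{6144}\Lambda+\frac9{128}\ln x\right)x^4\\
&-\left(\frac{1630464451}{1474560}+\frac{11601}{8192}\Lambda+\frac{13581}{10240}\ln x+\frac{32}{15}\ln2\right)x^5+O(x^6\ln^2x).
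\end{aligned} \tag{7.10}
$$

The Newtonian prefactors agree with Ref. [7]. The differences at higher order can be traced exactly.

At infinity, restricting Eq. (7.8) to $\ell\le3$ reproduces every coefficient printed in Ref. [7] through $x^5$, which also checks our calculation. However, the multipole $\ell$ enters at relative order $x^{\ell-1}$, so that series is incomplete from 3PN onward. For example, $\ell=4$ adds $9104/25$ at 3PN and changes $-2383759/6400$ into $-10627/1280$.

At the horizon, Ref. [7] gives $1-5x+30x^2$, which is the result of setting $\mathcal K_n=1$. The missing 1PN term is $K_{10}A=x/4+O(x^2)$. It is already visible in the $\ell=1$ "up" solution displayed in Appendix B of that paper.

On a fixed torus, a mode with $\mathbf k\neq0$ radiates only if $m\Omega>k$, which requires $m\gtrsim x^{-3/4}$. By Eq. (5.6), such modes are smaller than every power of $x$. Eqs. (7.9) and (7.10) therefore also give the PN expansion of $F^\pm/\mathcal V$ for a point charge.

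## VIII. Conclusions

We have determined the scalar fluxes for all timelike circular orbits around D3 branes. Two properties of the background make this possible. The charge lies under the barrier of every radiating mode, and the outgoing solution reaches it along a complex path whose WKB error integral stays below $1/2$. The resulting series converges uniformly from the weak field to the light ring. Together with the CT symmetry, it orders the two fluxes and fixes their divergences.

The PN series have been used only as asymptotic expansions, and we make no claim about their convergence. The corrections to Eqs. (6.6) and (6.7), the conservative self-force and gravitational perturbations remain to be studied.

## Appendix A: Uniform estimates

Put $b=2h^2$, $w=b\cosh2z$ and $\tau=m^2(1-x)$. Direct differentiation gives

$$
-f^{5/2}\varphi=\tfrac54(w^2-b^2)+wf=\tfrac14(w-b)(w+5b)+wf_0 . \tag{A1}
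$$

From $b\cosh2z_c\le m^2x$ and $\cosh2z_c=(1+x)/(2\sqrt x)$ we obtain

$$
b\sinh2z_c\le\frac\tau2,\qquad f_0-f_c\le\frac{\tau\,x(1-\sqrt x)}{(1+x)(1+\sqrt x)}\le\frac{\tau\sqrt x(1-\sqrt x)}{2(1+\sqrt x)}\le\frac\tau{11}. \tag{A2}
$$

We also have $f_c\ge8+\tau$, by Eq. (3.3).

*Horizontal segment.* For $z=y+i\pi/2$ one has $w\le-b$ and $f>|w|$. The first form of Eq. (A1) gives $|\varphi|\le|w|f^{-3/2}$. Writing $\cosh2y=\sinh2y+e^{-2y}$,

$$
\int_0^\infty|\varphi|\,dy\le\frac1{\sqrt{n^2+b}}+\frac{b}{2(n^2+b)^{3/2}}\le\frac1n .
$$

*Vertical segment.* Let $z=\sigma+i\theta$ with $0\le\sigma\le z_c$. Put $\beta=b\cosh2\sigma\le(n-2)^2$ and $R=\operatorname{Re}f=f(\sigma)+2\beta\sin^2\theta$. Then $|w|\le\beta$ and $|w+5b|\le6\beta$. By Eq. (A2), $f_0\le\frac{12}{11}f(\sigma)$ and

$$
|w-b|=2b(\sinh^2\sigma+\sin^2\theta)\le\tfrac1{11}f(\sigma)+2\beta\sin^2\theta .
$$

The second form of Eq. (A1) is therefore at most $\beta[\frac{27}{22}f(\sigma)+3\beta\sin^2\theta]$ in modulus, so

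$$
|\varphi|\le\tfrac32\beta R^{-3/2}. \tag{A3}
$$

The integral of $R^{-3/2}$ over $[0,\pi/2]$ is a complete elliptic integral of the second kind divided by $(n^2-\beta)\sqrt{n^2+\beta}$. That elliptic integral is at most $\pi/2$. With $v=1/(n-1)\le1/2$, it follows that

$$
\int_0^{\pi/2}|\varphi|\,d\theta\le\frac{3\pi\beta}{4(n^2-\beta)\sqrt{n^2+\beta}}\le\frac{3\pi}{16\sqrt2}(1-v)^2\le0.42\,(1-v)^2 .
$$

*Real segment.* Eq. (A3) at $\theta=0$, together with Eq. (A2), gives

$$
\int_{-z_c}^0|\varphi|\,dz\le\frac{3b\sinh2z_c}{4f_c^{3/2}}\le\frac{3\tau}{8(8+\tau)^{3/2}}<0.052 .
$$

Since $1/n\le v-\frac23v^2$, the first two segments together contribute at most $0.42+0.16v-\frac{37}{150}v^2<0.446$. The total is below $1/2$, which proves Eq. (5.3).

*Barrier integral.* With $\beta=b\cosh2z_c<n^2$,

$$
f(z_c+y)=f_c-2\beta\sinh^2y-b\sinh2z_c\,\sinh2y .
$$

For $0\le y\le\sqrt{f_c}/(4n)\le1/4$, the two subtracted terms are below $0.13f_c$ and $0.27f_c$. Hence $f\ge f_c/2$ on this interval, and $2S(z_c)\ge f_c/(3n)$.

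Alternatively, for $y\ge0$ we have $f(z_c+y)\ge n^2-\beta e^{2y}$. Thus $\sqrt f\ge n-\sqrt\beta\,e^y$ as long as the right side is positive. Integration gives $e^{-2S(z_c)}\le(e^2\beta/n^2)^n\le(e^2x)^n$.

Finally, $f\ge n^2(1-x)$ on $[-z_c,z_c]$, so

$$
e^{-2S(-z_c)+2S(z_c)}\le x^{n\sqrt{1-x}}\le(e^{1/e}x)^n .
$$

These three estimates give Eq. (5.6).

## Appendix B: PN coefficients

For all $n$,

$$
K_{0j}=\frac{(-1)^j(2n+2j)!\,n!^2}{j!\,(2n+j)!\,(n+j)!^2},\qquad K_{10}=\frac2{n-1}.
$$

Besides these and Eqs. (7.5)–(7.7), the coefficients entering Eqs. (7.9) and (7.10) are as follows.

For $n=3$:

$$
\begin{gathered}
K_{12}=-\tfrac{227}{1440}+\tfrac1{12}\mathcal L_B,\qquad K_{13}=\tfrac{367}{7200}-\tfrac3{160}\mathcal L_B,\qquad K_{14}=-\tfrac{3739}{453600}+\tfrac{11}{4320}\mathcal L_B,\\
K_{20}=\tfrac34,\qquad K_{21}=\tfrac{23}{72}-\tfrac16\mathcal L_B,\qquad K_{31}=\tfrac{127}{288}-\tfrac1{24}\mathcal L_A-\tfrac18\mathcal L_B,\\
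K_{40}=\tfrac{25}{288}-\tfrac1{24}\mathcal L_A,\qquad K_{50}=\tfrac{67}{2400}-\tfrac1{40}\mathcal L_A .
\end{gathered}
$$

For $n=4$:

$$
\begin{gathered}
K_{12}=-\tfrac6{125}+\tfrac2{75}\mathcal L_B,\qquad K_{13}=\tfrac{353}{26250}-\tfrac{11}{2250}\mathcal L_B,\\
K_{20}=\tfrac5{18},\qquad K_{21}=\tfrac{46}{675}-\tfrac2{45}\mathcal L_B,\qquad K_{30}=\tfrac19 .
\end{gathered}
$$

For $n=5$:

$$
K_{12}=-\tfrac{86}{4725}+\tfrac1{90}\mathcal L_B,\qquad K_{20}=\tfrac7{48}.
$$
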